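# The Sobolev embedding for Gaussian series without interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agresti, Germ and Veraar proved a sharp bound for the Gaussian series $g\sum_n\gamma_n\mu_nf_n$ in Bessel potential spaces of negative order, using bilinear complex interpolation of spaces of $\gamma$-radonifying operators. We give a short elementary proof for the full range of parameters, including the critical and homogeneous cases. The deterministic sums $\sum_n c_n\mu_nf_n$ satisfy an $L^r$ bound, and Hölder's inequality turns it into a pointwise variance bound. The argument also shows that the noise operator can be any bounded operator from a separable Hilbert space into $L^r$.

## 1. Introduction

Let $\mathcal O\subseteq\mathbb R^d$ be open. Functions on $\mathcal O$ are extended by zero, $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^d)$, and $p'$ is the conjugate exponent. Scalars may be real or complex. The $\gamma_n$ are independent real standard Gaussian variables on a probability space $\Omega$. Complex Gaussians are covered by taking real and imaginary parts. Constants $C$ depend only on $d$ and the exponents.

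The Banach spaces $H^{-s,q}(\mathbb R^d)$ and $\dot H^{-s,q}(\mathbb R^d)$ have the norms $\|(1-\Delta)^{-s/2}U\|_q$ and $\|(-\Delta)^{-s/2}U\|_q$. The elements of $H^{-s,q}(\mathbb R^d)$ supported in $\overline{\mathcal O}$ form the closed subspace $\widetilde H^{-s,q}(\mathcal O)$.

For an orthonormal system $(f_n)_{n\ge1}$ in $L^2(\mathcal O)$ and scalars $\mu=(\mu_n)$, put

$$
\|\mu\|_{\zeta,f}=\Big(\sum_n|\mu_n|^\zeta\|f_n\|_\infty^2\Big)^{1/\zeta}\quad(2\le\zeta<\infty),
\qquad
\|\mu\|_{\infty,f}=\sup_n|\mu_n|.
$$

The following is the main theorem of [1]. It appears there as Theorem 1.1 and, in operator form, as Theorems 4.1 and 4.2.

**Theorem 1 (Agresti–Germ–Veraar).** *Let $1<\eta<q<\infty$, $2\le\zeta\le\infty$ and $0<s<d$ satisfy*

$$
\frac sd+\frac1q\ge\frac1\eta+\frac12-\frac1\zeta,
\qquad
\frac1\eta-\frac1\zeta<\frac12. \tag{1}
$$

*Let $X=\widetilde H^{-s,q}(\mathcal O)$. If $g\in L^\eta(\mathcal O)$ and $\|\mu\|_{\zeta,f}<\infty$, then $\sum_n\gamma_n\mu_n\,gf_n$ converges in $L^2(\Omega;X)$, and*

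$$
\Big\|\sum_n\gamma_n\mu_n\,gf_n\Big\|_{L^2(\Omega;X)}\le C\,\|\mu\|_{\zeta,f}\,\|g\|_\eta .
$$

*If equality holds in the first condition of (1), the same is true for $X=\dot H^{-s,q}(\mathbb R^d)$.*

### Previous work

The weighted condition on $\mu$ goes back to Cerrai [3], who proved related $L^2$ estimates when the $f_n$ are eigenfunctions of an elliptic operator. Theorem 1 is the sharp result, and it supplies the noise estimate for the theory of stochastic reaction–diffusion equations in [2]. The sharpness of (1) is shown separately by examples in [1, Propositions 4.3, 4.11 and 4.12], which we do not repeat.

The only earlier proof of Theorem 1 that we know is the one in [1]. It has four stages:

1. The case $\zeta=\infty$ is derived from a $\gamma$-radonifying Young inequality with weak Lebesgue spaces.
2. The case $\zeta=2$ is derived from the Sobolev embedding.
3. The bilinear dependence on $(g,\mu)$ is interpolated. This uses the complex interpolation theorems for Lebesgue spaces, weighted sequence spaces, Bessel potential spaces and spaces of $\gamma$-radonifying operators.
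4. A system of constraints on six auxiliary exponents is solved, to show that interpolation reaches the range (1).

The scheme is then repeated for the homogeneous spaces.

### What is new

We replace these stages by a direct argument. Define $r\in[2,\infty]$ by

$$
\frac1r=\frac12-\frac1\zeta .
$$

Then (1) reads

$$
\frac sd+\frac1q\ge\frac1\eta+\frac1r,
\qquad
\frac1\eta+\frac1r<1. \tag{2}
$$

The point of this note is that the noise enters only through the following deterministic inequality.

**Lemma 2.** *For every finitely supported scalar sequence $c$,*

$$
\Big\|\sum_n c_n\mu_nf_n\Big\|_r\le2\,\|\mu\|_{\zeta,f}\,\|c\|_{\ell^2}.
$$

**Theorem 3.** *Let $1<\eta<q<\infty$, $1<r\le\infty$ and $0<s<d$ satisfy (2). Let $X=\widetilde H^{-s,q}(\mathcal O)$. If equality holds in the first condition of (2), we also allow $X=\dot H^{-s,q}(\mathbb R^d)$. Suppose that functions $\varphi_n\in L^r(\mathcal O)$ satisfy*

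$$
\Big\|\sum_n c_n\varphi_n\Big\|_r\le B\,\|c\|_{\ell^2} \tag{3}
$$

*for all finitely supported $c$. Then for every $g\in L^\eta(\mathcal O)$ the series $\sum_n\gamma_n\,g\varphi_n$ converges in $L^2(\Omega;X)$, and its norm is at most $CB\|g\|_\eta$.*

Theorem 1 follows by taking $\varphi_n=\mu_nf_n$ and $B=2\|\mu\|_{\zeta,f}$.

To our knowledge this reduction is new, as is Theorem 3 for $r\notin\{2,\infty\}$. The proofs use no interpolation theorem, no weak Lebesgue spaces and no theory of $\gamma$-radonifying operators. Theorem 3 also covers noises outside the scope of Theorem 1; see Section 4.

The individual ingredients have precedents.

- Lemma 2 can also be deduced from the weighted Hausdorff–Young inequality of Marcinkiewicz and Zygmund [6]. We prove it directly, by the splitting argument that Chemin and Xu [4] and Rumin [7] used for Sobolev inequalities.
- For orthonormal $\varphi_n$ and $r=2$, the pointwise bound (8) below is Bessel's inequality. It was used in this way for white noise by Krylov [5], and in [1, Theorem 3.1].

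## 2. The proofs

### Proof of Lemma 2

Discard the indices with $\mu_n=0$, normalize so that $\|\mu\|_{\zeta,f}=\|c\|_{\ell^2}=1$, and put $u=\sum_n c_n\mu_nf_n$.

If $\zeta=\infty$, then $r=2$ and orthonormality gives $\|u\|_2\le1$. Otherwise $\sum_n|\mu_n|^\zeta|f_n|^2\le1$ almost everywhere. If $\zeta=2$, then $r=\infty$ and Cauchy–Schwarz gives $\|u\|_\infty\le1$.

Let $2<\zeta<\infty$, so that $(\zeta-2)(r-2)=4$. For $t>0$ put

$$
u_t=\sum_{n:\ t|\mu_n|^2<1}c_n\mu_nf_n .
$$

By Cauchy–Schwarz,

$$
|u-u_t|^2\le\sum_{n:\ t|\mu_n|^2\ge1}|\mu_nf_n|^2
\le t^{(\zeta-2)/2}\sum_n|\mu_n|^\zeta|f_n|^2\le t^{2/(r-2)}. \tag{4}
$$

Hence $|u_t(x)|\ge|u(x)|/2$ whenever $0<t\le(|u(x)|/2)^{r-2}$. Integrate the square of this inequality over those $t$, and then over $x$. By Tonelli's theorem and orthonormality,

$$
\int\Big(\frac{|u|}2\Big)^r dx
\le\int_0^\infty\|u_t\|_2^2\,dt
=\sum_n|c_n\mu_n|^2\int_0^{|\mu_n|^{-2}}dt
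=\sum_n|c_n|^2=1. \qquad\blacksquare
$$

### Proof of Theorem 3

Recall from [8, Chapter V] how the two potentials act on $L^\ell$. For $1<\ell<\infty$, the operator $(1-\Delta)^{-s/2}$ is convolution with the Bessel kernel $G_s$. For $1<\ell<d/s$, the operator $(-\Delta)^{-s/2}$ is convolution with the Riesz kernel, a positive multiple of $|x|^{s-d}$.

We use two classical scalar estimates, both proved in Section 3 for completeness. They are the kernel bound

$$
0\le G_s(x)\le C|x|^{\sigma-d}\qquad(0<\sigma\le s<d) \tag{5}
$$

and the Hardy–Littlewood–Sobolev inequality

$$
\big\|\,|\cdot|^{-d(1-1/a+1/b)}*F\,\big\|_b\le C\|F\|_a\qquad(1<a<b<\infty). \tag{6}
$$

**Step 1: a majorant.** Put $p=r'$ and $\sigma=d(1/\eta+1/r-1/q)$. The hypotheses give

$$
1\le p<\eta<q,\qquad 0<\sigma\le s .
$$

Let $K=G_s$ in the inhomogeneous case. In the homogeneous case, where $\sigma=s$, let $K$ be the Riesz kernel. In both cases

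$$
K(x)^p\le C|x|^{-(d-\sigma)p}=C|x|^{-d(1-p/\eta+p/q)}.
$$

Apply (6) to $F=|g|^p$ with $a=\eta/p$ and $b=q/p$. It shows that

$$
V:=\big(K^p*|g|^p\big)^{1/p}\qquad\text{satisfies}\qquad\|V\|_q\le C\|g\|_\eta . \tag{7}
$$

**Step 2: the variance at a point.** Put $h_n=K*(g\varphi_n)$, and fix $x$ with $V(x)<\infty$. The function $K(x-\cdot)g$ has $L^p$ norm $V(x)$. By Hölder's inequality and (3), the integrals $h_n(x)$ converge absolutely and

$$
\Big|\sum_n c_nh_n(x)\Big|
=\Big|\int K(x-y)g(y)\sum_n c_n\varphi_n(y)\,dy\Big|
\le V(x)\,B\,\|c\|_{\ell^2}.
$$

Take $c_n=\overline{h_n(x)}$ for $n\le N$ and $c_n=0$ otherwise, and let $N\to\infty$. This gives

$$
\Big(\sum_n|h_n|^2\Big)^{1/2}\le BV\qquad\text{almost everywhere}. \tag{8}
$$

**Step 3: summation.** The function $g\varphi_n$ vanishes outside $\mathcal O$ and lies in $L^\ell$, where $1/\ell=1/\eta+1/r\in(\sigma/d,1)$. So $h_n$ is its Bessel or Riesz potential. Since $h_n\in L^q$ by (7) and (8), we have $g\varphi_n\in X$.

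Let $m=\max\{2,q\}$ and let $I$ be a finite set of indices. For fixed $x$, the real and imaginary parts of $\sum_{n\in I}\gamma_nh_n(x)$ are centered Gaussians of variance at most $\sum_{n\in I}|h_n(x)|^2$. Using $m\ge2$, and then Minkowski's integral inequality with $m\ge q$, we obtain

$$
\begin{aligned}
\Big\|\sum_{n\in I}\gamma_n\,g\varphi_n\Big\|_{L^2(\Omega;X)}
&\le\Big\|\sum_{n\in I}\gamma_nh_n\Big\|_{L^m(\Omega;L^q)}
\le\Big\|\sum_{n\in I}\gamma_nh_n\Big\|_{L^q(\mathbb R^d;L^m(\Omega))}\\
&\le2\|\gamma_1\|_{L^m(\Omega)}\,\Big\|\Big(\sum_{n\in I}|h_n|^2\Big)^{1/2}\Big\|_q .
\end{aligned}
$$

By (7) and (8), the right side is at most $CB\|g\|_\eta$. By dominated convergence, it tends to $0$ as $\min I\to\infty$. Thus the partial sums are Cauchy in $L^2(\Omega;X)$, and their limit satisfies the stated bound. $\blacksquare$

This proves Theorem 1. Its hypotheses now have a simple meaning. The first condition in (1) says that $\sigma\le s$. The second, together with $\eta<q$, is exactly the requirement $1<a<b$ in (6).

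## 3. The two classical estimates

**Proof of (5).** The Bessel kernel is

$$
G_s(x)=\frac1{\Gamma(s/2)}\int_0^\infty e^{-t}t^{s/2}(4\pi t)^{-d/2}e^{-|x|^2/(4t)}\,\frac{dt}t .
$$

Use $e^{-t}t^{s/2}\le Ct^{\sigma/2}$ and substitute $t=|x|^2\tau$. This gives

$$
G_s(x)\le C|x|^{\sigma-d}\int_0^\infty\tau^{(\sigma-d)/2}e^{-1/(4\tau)}\,\frac{d\tau}\tau,
$$

and the integral is finite because $\sigma<d$. $\blacksquare$

**Proof of (6).** This is the usual kernel splitting [8, Chapter V, §1], with Marcinkiewicz's truncation written out. Assume $F\ge0$ and $\|F\|_a=1$, and put $\theta=1/a-1/b$. Let $v(x)$ be the volume of a ball of radius $|x|$. Up to a constant, the kernel in (6) is $k=v^{\theta-1}$.

For $t>0$ put $k_t=k\mathbf 1_{\{v<1/t\}}$ and $F_t=F\mathbf 1_{\{F^a>t\}}$. In polar coordinates,

$$
\|k_t\|_1=\theta^{-1}t^{-\theta},\qquad\|k-k_t\|_{a'}=(b/a')^{1/a'}\,t^{1/b}.
$$

Let $A=\theta^{-1}+(b/a')^{1/a'}$. Since $0\le F-F_t\le t^{1/a}$, Hölder's inequality gives

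$$
k*F=k_t*F_t+k_t*(F-F_t)+(k-k_t)*F\le k_t*F_t+At^{1/b}.
$$

Put $U=(k*F)/(2A)$. Then $t^{-1/b}(k_t*F_t)(x)\ge A$ whenever $0<t\le U(x)^b$. Integrating over those $t$, and then over $x$, gives

$$
A\int U^b\,dx
\le\int_0^\infty t^{-1/b}\|k_t\|_1\|F_t\|_1\,dt
=\frac1\theta\int F(x)\int_0^{F(x)^a}t^{-1/a}\,dt\,dx
=\frac{a'}\theta. \qquad\blacksquare
$$

## 4. Further consequences

Throughout this section, $1<\eta<q<\infty$ and $0<s<d$.

**(a) Operator form.** Assume (2), and let $X$ be as in Theorem 3. Let $H$ be a separable Hilbert space with orthonormal basis $(e_n)$, let $R:H\to L^r(\mathcal O)$ be bounded, and let $M_g$ denote multiplication by $g$.

As in Step 2, $|K*(gRh)|\le V\|Rh\|_r$, so $M_gR:H\to X$ is bounded. By the definition of the $\gamma$-radonifying norm, Theorem 3 with $\varphi_n=Re_n$ says that

$$
\|M_gR\|_{\gamma(H,X)}\le C\,\|R\|_{H\to L^r}\,\|g\|_\eta . \tag{9}
$$

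For $Re_n=\mu_nf_n$, Lemma 2 and (9) give [1, Theorems 4.1 and 4.2] in their original form. A Fourier multiplier with symbol $w\in L^\zeta(\mathbb R^d)$ maps $L^2$ into $L^r$, where $1/r=1/2-1/\zeta$, with norm at most $\|w\|_\zeta$. This follows from the Hölder and Hausdorff–Young inequalities. So (9) also gives [1, Theorem 4.9].

**(b) Self-similar noise.** For $2<\zeta<\infty$, the proof of Lemma 2 uses the hypothesis on $\mu$ only to bound the truncated sum in (4). Hence Theorem 1 remains true with $\|\mu\|_{\zeta,f}$ replaced by any $M$ such that, almost everywhere,

$$
\sum_{n:\ |\mu_n|\ge\lambda}|\mu_nf_n|^2\le M^\zeta\lambda^{2-\zeta}\qquad\text{for all }\lambda>0. \tag{10}
$$

For example, take the Haar basis of $L^2(\mathbb R^d)$ and $0<\alpha<d/2$. Give each Haar function on a cube of side $2^{-j}$, $j\in\mathbb Z$, the coefficient $2^{-j\alpha}$. The squares of the Haar functions of level $j$ sum to $(2^d-1)2^{jd}$. So the left side of (10) equals

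$$
(2^d-1)\sum_{j:\ 2^{j\alpha}\le1/\lambda}2^{j(d-2\alpha)}\le C\lambda^{2-d/\alpha}.
$$

The estimate therefore holds at the scaling exponent $\zeta=d/\alpha$, although $\|\mu\|_{\zeta,f}=\infty$. Condition (3) is preserved when the $\varphi_n$ are multiplied by scalars of modulus at most one. In particular, the Haar noise of [1, §1.1] is covered without the logarithmic correction discussed there.

**(c) Matérn fields on arbitrary open sets.** Let $0<\alpha<d/2$, and let $R=(1-\Delta_{\rm Dir})^{-\alpha/2}$ on $L^2(\mathcal O)$, where $\Delta_{\rm Dir}$ is the Dirichlet Laplacian. The Dirichlet heat kernel is nonnegative and bounded by the heat kernel of $\mathbb R^d$. Integrating against $e^{-t}t^{\alpha/2-1}/\Gamma(\alpha/2)$ gives $|Rh|\le G_\alpha*|h|$.

By (5) and (6), $R$ maps $L^2$ into $L^r$ with $1/r=1/2-\alpha/d$. If $\xi$ is white noise on $\mathcal O$, then (9) gives

$$
\big\|g\,(1-\Delta_{\rm Dir})^{-\alpha/2}\xi\big\|_{L^2(\Omega;\widetilde H^{-s,q}(\mathcal O))}\le C\|g\|_\eta
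$$

whenever

$$
\frac1\eta+\frac12-\frac sd-\frac1q\le\frac\alpha d,
\qquad
\frac1\eta-\frac12<\frac\alpha d .
$$

For these $\alpha$, this improves [1, Theorem 6.2(1)]. That result assumes a bounded smooth domain and two strict inequalities, with $\alpha/(2d-1)$ in place of $\alpha/d$.
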